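# The Shortest Plateau of Online Learning in Multilayer Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We optimise online learning of a soft committee machine globally, over all algorithms with a given amount of memory. The teacher has $N$ inputs and output noise of any fixed positive strength. The learner sees each example once and keeps $s=N^{1+\gamma+o(1)}$ bits, with $0\le\gamma<1$. We prove that the smallest attainable generalisation error stays at its symmetric plateau value for $(1+o(1))\,\kappa^{-1}N\ln(N^2/s)$ examples and then falls to zero. The constant $\kappa$ is an explicit variance. The bound is attained by a modulated Hebbian algorithm that uses no order parameters.

---

Online learning is attractive because it needs little memory: an example is used and then discarded. In multilayer networks this economy seems to have a price. The learning curves show long *plateaux*, during which the student has found the average of the teacher's hidden units but cannot tell them apart. Whether the plateaux belong to particular algorithms or to online learning itself has remained unclear.

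In this letter we answer this question for the noisy soft committee machine in the student-teacher scenario. The answer joins two lines of research.

The first is the optimisation of learning rules. Plateaux were found in online backpropagation [1], where their length grows with the logarithm of the initial asymmetry [2]. Vicente and Caticha [3] extended the variational method of [4] to fully connected networks. Their locally optimal modulation function shortened or removed the plateau in simulations. It requires the unknown student-teacher overlaps, and its global optimality and finite size behaviour were left open. Rattray and Saad [5] optimised globally, within the order parameter equations of a student of fixed size. More recently, one-pass gradient descent was shown to need order $N\ln N$ examples to leave a quadratic saddle [6], a factor that reuse of the data can remove [7]. Dey [8] found the sharp constant for Oja's algorithm in principal component analysis. Each of these lower bounds concerns a prescribed form of update.

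The second line restricts only the memory [9]. Dudeja and Hsu [10] and Pensia *et al.* [11] obtained polynomial tradeoffs between memory and sample size for Gaussian problems with a hidden direction. The general theorem of [11] requires that direction to match at least three Gaussian moments. Here the second moments already carry signal, and only a logarithm is at stake. Logarithmic lower bounds are known for noiseless linear regression [12], but there the logarithm is that of the required precision.

Our main result is the exact leading length of the plateau, minimised over all learners, for every memory exponent between linear and quadratic. We know of no earlier lower bound of order $N\ln N$ for such learners in this problem, with any constant.

The teacher has a fixed number $M\ge2$ of branches $\mathbf B_n\in\mathbb R^N$, forming a uniformly random orthonormal set. Inputs $\mathbf S$ are independent standard Gaussian vectors, and the internal fields are $y_n=\mathbf B_n\cdot\mathbf S$. The output is
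$$\Sigma=f+\sigma\zeta,\qquad f=\sum_n g(y_n),\qquad g(y)=\operatorname{erf}(y/\sqrt2),$$
where $\zeta$ is independent standard Gaussian noise.

A *learner with $s$ bits* is in one of at most $2^s$ states between examples. Its next state is any measurable function of its state, the example, the time and a free random string. It may know $M$, $g$ and $\sigma$. After $\lfloor\alpha N\rfloor$ examples its state determines a predictor $\hat f$, with error $e_g=\frac12\mathbb E_{\mathbf S}(\hat f-f)^2$. Let $e_N^*(\alpha,s)$ be the infimum of $\mathbb E\,e_g$ over these learners.

Put $\bar{\mathbf B}=M^{-1/2}\sum_n\mathbf B_n$, $\bar y=\bar{\mathbf B}\cdot\mathbf S$ and $d=M-1$. A fixed orthonormal basis of the zero-sum vectors of $\mathbb R^M$ combines the branches into an $N\times d$ frame $\Theta$ orthogonal to $\bar{\mathbf B}$. The fields $h=\Theta^{\mathsf T}\mathbf S$ distinguish the hidden units. Permutations of the units act irreducibly on $h$, fix no nonzero vector, and leave $Y=(\bar y,\Sigma)$ unchanged. Hence $\mathbb E[h|Y]=0$ and $\mathbb E[hh^{\mathsf T}|Y]=v(Y)\mathbb 1$ for a scalar $v$ of mean one. Define
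$$\kappa=\operatorname{Var}v(Y),\qquad e_{\rm pl}=\tfrac12\mathbb E\operatorname{Var}(f|\bar y)=\frac M6-\frac{M^2}{\pi}\arcsin\frac1{2M}.\tag{1}$$
Jensen's inequality gives $\kappa\le2/d$. Also $\kappa>0$, because $\mathbb E[(v-1)\Sigma|\bar y]=\mathbb E[g''(y_1)|\bar y]$ does not vanish identically.

**Theorem.** *Fix $\sigma>0$, $0\le\gamma<1$ and $\hat\alpha>0$. Let $s=N^{1+\gamma+o(1)}$ with $s\ge N\ln^3N$. Then*
$$\lim_{N\to\infty}e_N^*(\hat\alpha\ln N,\,s)=\begin{cases}e_{\rm pl},&\hat\alpha<(1-\gamma)/\kappa,\\[2pt] 0,&\hat\alpha>(1-\gamma)/\kappa.\end{cases}$$
*The second case also holds for $\sigma=0$.*

We first prove that no learner goes below $e_{\rm pl}$ early, and then construct the algorithm. The lower bound follows the Fisher information that the memory holds about $\Theta$. In a short block of examples, this information gains about $s/N$ from storage. Any further gain must come from what the learner already knows, and this multiplies the information at rate at most $\kappa$. To grow from $s/N$ to $N$ therefore takes a time $\kappa^{-1}\ln(N^2/s)$.

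Throughout, $\|\cdot\|$ is the Frobenius norm, $P_F$ is the projector on $F$, $\mathcal N$ is a standard Gaussian law, and $\rho[\cdot]$ is an average under $\rho$. We write $a\lesssim b$ for $a\le N^{o(1)}b$, uniformly over learners and blocks. An event is *negligible* if its probability is $N^{-\omega(1)}$. We discard such events only in averages of variables with polynomially bounded moments.

Fix $\hat\alpha<(1-\gamma)/\kappa$ and set
$$\delta=\tfrac15(1-\gamma-\kappa\hat\alpha),\quad\lambda=N^{-\delta},\quad b=\lfloor\lambda N\rfloor,\quad\ell=\lambda N,\quad\tau=\lambda^{1/4},\quad\epsilon=4\sqrt\lambda .$$

*A smooth model.* Condition on the random string and on $\bar{\mathbf B}$, and give both to the learner. An example then consists of an input in $\bar{\mathbf B}^\perp$ and a label $Y$ with a permutation invariant density $p_0(Y|h)$. We rename the dimension $N-1$ as $N$.

Let $p_1(Y|h)$ be $p_0(Y|h/\sqrt{1-\tau})$ conditioned on $|\Sigma|\le(\ln N)^{2/3}$, which removes a negligible event. Choose a fixed $k$ with $\tau^k\le N^{-2}$ and put
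$$p=\sum_{j<k}\frac{(-\tau\Delta_h/2)^j}{j!}\,p_1 .$$
Since $g$ and all its derivatives are bounded, $|\nabla^jp_1|\lesssim p_1$ for each fixed $j$. So $p=(1+o(1))p_1$ is a permutation invariant probability density, and
$$\sup_hp(Y|h)\lesssim\inf_hp(Y|h),\qquad|\nabla_h^jp|\lesssim p\quad(j\le3).\tag{2}$$
Moreover
$$e^{\tau\Delta/2}p-p_1=\int_0^\tau e^{u\Delta/2}\,\frac\Delta2\,\frac{(-u\Delta/2)^{k-1}}{(k-1)!}\,p_1\,du,$$
which has $L^1(dY)$ norm $\lesssim\tau^k$, uniformly in $h$.

Now draw labels from $p(Y|\Theta^{\mathsf T}\mathbf S)$, but show the learner $\sqrt{1-\tau}\,\mathbf S+\sqrt\tau\,\mathbf S'$, where $\mathbf S'$ is fresh Gaussian noise. Given the input shown, the label has density $e^{\tau\Delta/2}p$ evaluated at $\sqrt{1-\tau}$ times the fields of that input. The whole stream is therefore within $o(1)$ of the original one in total variation.

Finally replace $\Theta$ by $\theta/\sqrt N$, where $\theta$ is a standard Gaussian $N\times d$ matrix. This last change will be undone below.

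*The transcript.* Divide the stream into blocks of $b$ examples, padding the last one. The transcript $H$ records the learner's state after each block, followed by a flag. The flag is a smooth version of the truncations used in [9,11].

Let $H^-$ be the transcript just before a flag, and let $\iota=\ln[\mathbb P(H^-|\theta)/\mathbb P(H^-)]$. The flag reads *alive* with probability $\cos^2\vartheta$, where $\vartheta=\frac\pi2\min(1,\iota_+/\ell)$. After the first flag that is not alive, all entries are blank. Thus
$$\mathbb P(H|\theta)\le e^\ell\,\mathbb P(H^-)\qquad\text{for alive }H.\tag{3}$$

Define
$$I=I(\theta;H),\qquad\mathcal J=\mathbb E\|\nabla_\theta\ln\mathbb P(H|\theta)\|^2 .$$
Gross's inequality [13], $\operatorname{Ent}_{\mathcal N}\varphi\le\frac12\mathcal N[\|\nabla\varphi\|^2/\varphi]$, applied to each $\mathbb P(H|\cdot)$ and summed, gives $2I\le\mathcal J$.

Scores of successive entries are orthogonal, so $\mathcal J$ adds over entries. A flag adds $4\mathbb E\|\nabla\vartheta\|^2\le\pi^2\mathcal J/\ell^2$. It ends the transcript with probability at most $3(I+1)/\ell$, because $\mathbb E\iota_+\le I+1$.

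**Proposition.** *Appending the state $W$ reached after one more block increases $\mathcal J$ by at most*
$$(2\kappa+o(1))\,\lambda I+N^{o(1)}\frac{s}{\tau N}.\tag{4}$$

*The lower bound, given the Proposition.* Each block and its flag multiply $\mathcal J$ by at most $1+(\kappa+o(1))\lambda$ and add at most $N^{\gamma+\delta/4+o(1)}$. There are $(1+o(1))\hat\alpha\lambda^{-1}\ln N$ blocks. Hence at all times
$$2I\le\mathcal J\le N^{\gamma+\kappa\hat\alpha+5\delta/4+o(1)}\le N^{1-3\delta}.$$
Summing over the flags, the transcript ends early with probability $\lesssim N^{-\delta}$.

Write $\theta/\sqrt N=OQ_0^{1/2}$, where $O$ is a uniform frame independent of $Q_0=\theta^{\mathsf T}\theta/N$. Fix $\eta>0$, and call $\hat f$ *successful* if its error against the original teacher with $\Theta=O$ is below $e_{\rm pl}-\eta$.

We may clip $\hat f$ to $[-M,M]$. For a fixed $\hat f$, the error is then a Lipschitz function of $O$. Its mean is at least $\frac12\mathbb E_{\mathbf S}\operatorname{Var}_Of=e_{\rm pl}-o(1)$, since $O^{\mathsf T}\mathbf S$ is asymptotically standard Gaussian for typical fixed $\mathbf S$. By concentration on the orthogonal group [14], a fixed $\hat f$ succeeds with probability at most $e^{-cN}$.

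An alive transcript determines $\hat f$. Fano's inequality therefore bounds the probability of being alive and successful by $(I+\ln2)/(cN)$. The total success probability is $\lesssim N^{-\delta}$.

Now condition on $\|Q_0-\mathbb 1\|\le N^{-1/2-\delta'}$, with $\delta'=\delta/(2d^2)$. The Wishart density gives this event probability at least $cN^{-\delta/2}$, so the conditional success probability still tends to zero. On this event, by (2), the streams generated by $\theta/\sqrt N$ and by $O$ have relative entropy $\lesssim N\cdot N^{-1-2\delta'}\to0$. Success therefore has vanishing probability in the original model too. Since $\eta$ is arbitrary, $\liminf e_N^*\ge e_{\rm pl}$. ∎

The proof of the Proposition uses two lemmas. The first collects standard facts.

**Lemma 1.**

(a) *Let $\xi$ have $d$ columns, and suppose $\rho[e^{\langle a,\xi\rangle}]\le e^{V\|a\|^2/2}$ for all $a$. Then for every law $\rho'$ and matrix $A$,*
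$$\rho'[\|A^{\mathsf T}\xi\|^2]\le2dV\|A\|^2+4V\|A\|_{\rm op}^2\,\mathrm{KL}(\rho'\|\rho).$$

(b) *For every law $\nu$, $\|\nu[\xi]\|^2\le2\,\mathrm{KL}(\nu\|\mathcal N)$.*

(c) *If $F$ is a uniformly random subspace of dimension $k$, independent of $(H,\theta)$, then $I(H;P_F\theta|F)\le kI/N$.*

*Proof.* For (a), take $c=1/(4V\|A\|_{\rm op}^2)$ and a standard Gaussian matrix $a$. Then
$$\rho[e^{c\|A^{\mathsf T}\xi\|^2}]=\mathbb E_a\,\rho[e^{\sqrt{2c}\langle Aa,\xi\rangle}]\le\mathbb E_a\,e^{cV\|Aa\|^2}\le e^{2dcV\|A\|^2}.$$
Apply the entropy inequality $\rho'[\varphi]\le\mathrm{KL}(\rho'\|\rho)+\ln\rho[e^\varphi]$. The same inequality with linear $\varphi$ gives (b).

For (c), condition on a uniformly random orthonormal basis. The rows $\theta_j$ of $\theta$ in this basis are independent, so $I(H;\theta_j|\theta_{<j})=I(\theta_j;H,\theta_{<j})$. Averaged over the basis, these terms are nondecreasing in $j$ by exchangeability. They sum to $I$. ∎

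The second lemma says that a random projection of a law with small second moment behaves like a shifted Gaussian.

**Lemma 2.** *Let $\nu$ be a law on $N'\times d$ matrices $\xi$. Put $\bar\xi=\nu[\xi]$, $\Omega=\nu[\xi\xi^{\mathsf T}]$ and $Q=\xi^{\mathsf T}\xi/N'$. Let $u$ be a uniform unit vector, and let $\varphi:\mathbb R^d\to\mathbb R$ have first and second derivatives bounded by one. Then*
$$\nu[\varphi(\xi^{\mathsf T}u)]=\mathcal N[\varphi]+\mathcal N[\nabla\varphi]\cdot\bar\xi^{\mathsf T}u+{\rm err},$$
$$\mathbb E_u\,{\rm err}^2\le C\,\frac{\|\Omega\|^2}{N'^2}+C\,\nu\Big[(1+\|Q\|)\Big(\|Q-\mathbb 1\|^2+\frac1{N'}\Big)\Big].$$

*Proof.* Write $u=a/|a|$ with $a$ standard Gaussian. Replacing $u$ by $a/\sqrt{N'}$ on both sides costs at most $C\nu[\operatorname{tr}Q]/N'$ in mean square.

Let $\chi(a)=\nu[\varphi(\xi^{\mathsf T}a/\sqrt{N'})]$. For fixed $\xi$, the argument of $\varphi$ is Gaussian with covariance $Q$. So $\mathbb E\chi$ differs from $\mathcal N[\varphi]$, and $\mathbb E\nabla\chi$ from $\bar\xi\,\mathcal N[\nabla\varphi]/\sqrt{N'}$, by squared amounts at most $C\nu[(1+\|Q\|)\|Q-\mathbb 1\|^2]$.

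The Hermite components of $\chi$ of degree two and higher have total mean square at most $\frac12\mathbb E\|\nabla^2\chi\|^2$. Finally $-\Omega/N'\preceq\nabla^2\chi\preceq\Omega/N'$, which implies $\|\nabla^2\chi\|\le\|\Omega\|/N'$. ∎

*Proof of the Proposition.* Only alive transcripts contribute, so averages of squared norms below include the indicator that $H$ is alive.

**(i) What the learner already knows.** Let $F$ be a uniformly random subspace of dimension $k\le N/2$, independent of $(H,\theta)$. Let $\nu_F$ be the law of $P_{F^\perp}\theta$ given $(H,F,P_F\theta)$, with mean $\bar\xi_F$ and second moment $\Omega_F$. Since $\mathbb E\,\mathrm{KL}(\nu_F\|\mathcal N)\le I$, Lemma 1(b) gives $\mathbb E\|\bar\xi_F\|^2\le2I$.

Lemma 1(a), with $AA^{\mathsf T}=\Omega_F/\|\Omega_F\|$, gives
$$\|\Omega_F\|\le2d\sqrt N+4\,\mathrm{KL}(\nu_F\|\mathcal N).$$
The density of $\nu_F$ relative to $\mathcal N$ is $\mathbb P(H|\theta)/\mathbb P(H|F,P_F\theta)$. The probability that $H$ is alive and this denominator is below $e^{-\ell}\mathbb P(H^-)$ is at most $e^{-\ell}$. Otherwise (3) gives $\mathrm{KL}(\nu_F\|\mathcal N)\le2\ell$. Therefore
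$$\mathbb E\|\Omega_F\|^2\le CN(1+\lambda I).\tag{5}$$

We next use a pinning argument, in the spirit of [15]. Let $F_k$ be spanned by the first $k$ vectors of a random orthonormal basis, and let $u$ be its last vector. Then $\bar\xi_{F_k}^{\mathsf T}u$ is a martingale in $k$. Its mean square $q_k$ is nondecreasing and at most $2I/(N-k)$. By the pigeonhole principle there is $r\le\sqrt\lambda N$ with
$$q_{r+2b}-q_r\le C\sqrt\lambda\,I/N.\tag{6}$$
Let $E$ be a random subspace of dimension $r$, independent of everything so far and of the new block. Put $e=\bar\xi_E$.

**(ii) Integration by parts.** Let $X$ be the $b\times N$ matrix with rows $X_t=\mathbf S_t/\sqrt N$, the inputs of the block before noise is added. The fields are $h_t=\theta^{\mathsf T}X_t$. Let $\phi$ have rows $\phi_t=\nabla_h\ln p(Y_t|h_t)$. The increase of $\mathcal J$ is
$$\Delta\mathcal J=\mathbb E\,\big\|\mathbb E[X^{\mathsf T}\phi\,|\,H,W,\theta]\big\|^2 .$$
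Conditioning also on $E$ changes nothing, and it fixes $e$.

The learner sees $\sqrt{1-\tau}X+\sqrt\tau Z$, where $Z$ is an independent copy of $X$. So $w=\mathbb P(W|H,X,Y)$ is smooth in $X$, and
$$A:=\frac1N\nabla_X\ln w=\sqrt{\frac{1-\tau}\tau}\;\mathbb E[Z\,|\,H,X,Y,W].$$
We have $I(Z;W|H,X,Y)\le s\ln2$. Lemma 1(b) and the usual bound on $\|Z\|_{\rm op}$ then give
$$\mathbb E\|A\|^2\le\frac{2s}{\tau N},\qquad\|A\|_{\rm op}\le\frac4{\sqrt\tau},\tag{7}$$
the second outside a negligible event. This is the only use of the memory bound. Related bounds on the Fisher information of short messages appear in [16].

Define
$$\bar p(Y|\mu)=\mathbb E_{z\sim\mathcal N}\,p(Y|\mu+\sqrt{1-\epsilon}\,z),\qquad\Phi(\mu,Y)=\nabla_\mu\ln\bar p .$$
By (2), $\Phi$ and its first two derivatives are $\lesssim1$. By symmetry $\Phi(0,Y)=0$ and $\nabla\Phi(0,Y)=G(Y)\mathbb 1$, where
$$G(Y)=\frac{\mathbb E_z[(|z|^2/d-1)\,p(Y|\sqrt{1-\epsilon}\,z)]}{(1-\epsilon)\,\bar p(Y|0)} .$$
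Put $\Psi(h)=\int G^2p(Y|h)\,dY$. We have $p\to p_0$ pointwise, $p\le2\sup_hp_0$, and $\mathcal N[p]/\bar p(Y|0)\to1$ uniformly. Cauchy–Schwarz and dominated convergence give $\mathcal N[\Psi]\to\kappa$.

Split $\phi=\phi'+\psi$, with $\phi'_t=G_t\,e^{\mathsf T}X_t$ and $G_t=G(Y_t)$. Gaussian integration by parts in each $X_t$, at fixed $(H,W,\theta,E,Y)$, gives
$$\mathbb E[X^{\mathsf T}\psi\,|\,H,W,\theta,E]=\mathbb E[A^{\mathsf T}\psi+R\,|\,H,W,\theta,E],$$
$$R=\frac1N\sum_t\Big[\theta\,\frac{\nabla^2p}{p}(Y_t|h_t)-\theta\,\phi_t\phi_t'^{\mathsf T}-G_te\Big].$$
Given $\theta$, the matrices $\nabla^2p/p$ are independent, centred and $\lesssim1$. Bounding the other two sums by the triangle inequality, we get $\mathbb E\|R\|^2\lesssim\lambda+\lambda^2I$. By Jensen's inequality,
$$\sqrt{\Delta\mathcal J}\le\sqrt{\mathbb E\|X^{\mathsf T}\phi'\|^2}+\sqrt{\mathbb E\|A^{\mathsf T}\psi\|^2}+\sqrt{\mathbb E\|R\|^2}.\tag{8}$$
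From now on we set $A=0$ where the second bound of (7) fails, at negligible cost.

**(iii) The leading term.** Let $\Xi=XP_{E^\perp}X^{\mathsf T}$. The standard bounds on singular values of Gaussian matrices [14] give, outside a negligible event,
$$(1-\epsilon)\mathbb 1\preceq\Xi\preceq XX^{\mathsf T}\preceq(1+\epsilon)\mathbb 1.\tag{9}$$
Hence $\mathbb E\|X^{\mathsf T}\phi'\|^2\le(1+\epsilon)\,b\,\mathbb E|\phi_t'|^2+o(1)$.

At fixed $(\theta,e)$, two integrations by parts give
$$N\,\mathbb E|\phi_t'|^2=\|e\|^2\,\mathbb E\Psi(h_t)+\frac1N\operatorname{tr}\big(e^{\mathsf T}\theta\;\mathbb E\nabla^2\Psi(h_t)\;\theta^{\mathsf T}e\big).$$
The first two derivatives of $\Psi$ are $\lesssim1$, and $\|Q_0-\mathbb 1\|\le N^{-1/4}$ outside a negligible event. So $\mathbb E\Psi(h_t)=\kappa+o(1)$. Since $ee^{\mathsf T}\preceq\Omega_E$, we have $\nu_E[\|\theta^{\mathsf T}e\|^2]=\operatorname{tr}(e^{\mathsf T}\Omega_Ee)\le\|\Omega_E\|^2$. With (5),
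$$\mathbb E\|X^{\mathsf T}\phi'\|^2\le(2\kappa+o(1))\lambda I+o(1).\tag{10}$$

**(iv) Decoupling the fields.** It remains to bound $A^{\mathsf T}\psi$. Condition on (9), an event independent of $(H,\theta,E)$. Let $(U,U')$ be a uniform frame of $2b$ vectors in $E^\perp$, and let $u_t$ be the columns of $U$. We may realise
$$XP_{E^\perp}=\sqrt{1-\epsilon}\,U^{\mathsf T}+\Gamma U'^{\mathsf T},\qquad\Gamma=(\Xi-(1-\epsilon)\mathbb 1)^{1/2}.$$
Indeed, both sides have Gram matrix $\Xi$ and are rotation invariant in $E^\perp$. The design $\mathcal D=(E,XP_E,\Xi,U,U')$ is independent of $(H,\theta)$.

The fields now read
$$h_t=\sqrt{1-\epsilon}\,z_t+\mu_t,\qquad z_t=\theta^{\mathsf T}u_t,\qquad\mu=\Lambda\theta,\qquad\Lambda=XP_E+\Gamma U'^{\mathsf T},$$
with $\Lambda U=0$ and $\Lambda\Lambda^{\mathsf T}\preceq2\epsilon\mathbb 1$. This is a geometric form of the Gaussian decoupling used for spin systems in [17].

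Let $\mathcal F_t$ be generated by $H,\mathcal D,Y,W,P_E\theta,U'^{\mathsf T}\theta$ and $z_1,\dots,z_t$. Put $\beta_t=\mathbb E[\phi_t|\mathcal F_{t-1}]$ and $\Phi_t=\Phi(\mu_t,Y_t)$. Then
$$\psi_t=(\phi_t-\beta_t)+\Phi_t+\varepsilon_t,\qquad\varepsilon_t=\beta_t-\Phi_t-\phi_t'.$$
The quantities $A$, $\Phi_t$ and $\phi'_t$ are $\mathcal F_0$-measurable. We treat the three terms in turn.

*First term.* The $\phi_t-\beta_t$ are martingale differences of size $\lesssim1$. Hence
$$\mathbb E\|A^{\mathsf T}(\phi-\beta)\|^2\lesssim\mathbb E\|A\|^2.\tag{11}$$

*Second term.* Let $\theta_\Lambda$ denote the coordinates of $\theta$ in the row space of $\Lambda$. Its law $\rho$ given $(\mathcal D,Y)$ is proportional to $\mathcal N(d\theta_\Lambda)\prod_t\bar p(Y_t|\mu_t)$. The Hessian of its negative log density is at least $1-\epsilon N^{o(1)}\ge\frac12$.

The law $\rho$ is permutation invariant and $\Phi$ is equivariant, so $\rho[\Phi]=0$. As a function of $\theta_\Lambda$, the matrix $\Phi$ has Lipschitz constant $\lesssim\sqrt\epsilon$. The Bakry–Émery criterion and Herbst's argument [14] show that $\Phi$ satisfies the hypothesis of Lemma 1(a) with $V\lesssim\epsilon$.

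Take for $\rho'$ the law of $\theta_\Lambda$ given $(\mathcal D,Y,H,W)$. Here $W$ adds nothing, since it is generated from $(H,X,Y)$ and independent noise. By Lemma 1(c),
$$\mathbb E\,\mathrm{KL}(\rho'\|\rho)\le I(\theta_\Lambda;H|\mathcal D,Y)\le I(\theta_\Lambda,z;H|\mathcal D)\le2\lambda I .$$
Thus
$$\mathbb E\|A^{\mathsf T}\Phi\|^2\lesssim\mathbb E\|A\|^2+\epsilon\lambda I/\tau.\tag{12}$$

*Third term.* We claim that
$$\mathbb E|\varepsilon_t|^2\lesssim(1+\sqrt\lambda\,I)/N.\tag{13}$$
By Jensen's inequality we may replace $\beta_t$ by $\beta_t^*=\mathbb E[\phi_t|\mathcal F_0,z_{\ne t}]$. Let $F$ be spanned by $E$, $U'$ and the $u_{t'}$ with $t'\ne t$. Given $H$, $P_F\theta$ and the rest of the design, $u_t$ is uniform in $F^\perp$ and $\mu_t$ is fixed. Among the labels, only $Y_t$ depends on $\xi=P_{F^\perp}\theta$. Bayes' rule gives
$$\beta_t^*=\frac{\nu_F[\nabla p(Y_t|\mu_t+\sqrt{1-\epsilon}\,\xi^{\mathsf T}u_t)]}{\nu_F[p(Y_t|\mu_t+\sqrt{1-\epsilon}\,\xi^{\mathsf T}u_t)]}.$$
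Divide numerator and denominator by $\bar p(Y_t|\mu_t)$ and apply Lemma 2 to each. With $\omega=\sqrt{1-\epsilon}\,\bar\xi_F^{\mathsf T}u_t$,
$$\beta_t^*=\frac{\Phi_t+(\nabla\Phi_t+\Phi_t\Phi_t^{\mathsf T})\omega+{\rm err}_1}{1+\Phi_t\cdot\omega+{\rm err}_0}.$$
By (2), the denominator lies between $N^{-o(1)}$ and $N^{o(1)}$. In particular $|{\rm err}_0|\lesssim1+|\omega|$, so $|{\rm err}_0||\omega|\lesssim|{\rm err}_0|+|\omega|^2$. It follows that
$$|\beta_t^*-\Phi_t-\nabla\Phi_t\,\omega|\lesssim|{\rm err}_0|+|{\rm err}_1|+|\omega|^2.\tag{14}$$

The conditional density of $Y_t$ is $\lesssim\bar p(Y_t|\mu_t)$, which does not involve $u_t$. We may therefore average over $u_t$ at fixed $Y_t$. Unconditionally $\xi$ is standard Gaussian, so the last term in the bound of Lemma 2 has mean $O(1/N)$. Also $\mathbb E_{u_t}|\omega|^4\le C\|\Omega_F\|^2/N^2$. By (5), the right side of (14) has mean square $\lesssim(1+\lambda I)/N$.

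Three replacements turn $\nabla\Phi_t\,\omega$ into $\phi_t'$.

1. Outside a negligible event $|\mu_t|\le\sqrt\epsilon\ln N$. Replacing $\nabla\Phi_t$ by $G_t\mathbb 1$ costs $\lesssim\epsilon I/N$ in mean square.
2. Since $\dim F=r+2b-1$, replacing $\bar\xi_F^{\mathsf T}u_t$ by $e^{\mathsf T}u_t$ costs $\lesssim\sqrt\lambda I/N$, by (6).
3. The difference $e^{\mathsf T}X_t-\sqrt{1-\epsilon}\,e^{\mathsf T}u_t=e^{\mathsf T}U'\Gamma_t$ has mean square at most $C\epsilon I/N$.

This proves (13).

Combining (7) and (11)–(13), and using $s\ge N$,
$$\mathbb E\|A^{\mathsf T}\psi\|^2\lesssim\frac s{\tau N}+\frac{\lambda^{3/2}I}{\tau}=\frac s{\tau N}+\lambda^{5/4}I .$$
Insert this and (10) in (8), and square using $(x+y)^2\le(1+1/\ln N)x^2+(1+\ln N)y^2$. The result is (4). ∎

We now present an algorithm that attains the bound. It uses Oja's rule [18] with transformed labels, as in [19], and more vectors than there are hidden directions, as in [20]. Nothing below requires $\sigma>0$.

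Fix a small $\eta>0$. Choose a bounded Lipschitz function $T(Y)$ with $\mathbb E[T|\bar y]=0$ and $\mathbb E(T-v+1)^2\le\eta$. Such a function exists: approximate $v-1$ and subtract the conditional mean, noting that $\mathbb E[v-1|\bar y]=0$. With $a=\mathbb E[T(v-1)]$ we have
$$2a-\mathbb ET^2\ge\kappa-\eta.$$
Put $\kappa'=\kappa-2\eta$, $K=\lfloor s/(N\ln^2N)\rfloor$ and $n_1=\lceil N\sqrt{\ln N}\rceil$. Note that $K\to\infty$ and $K=N^{\gamma+o(1)}$.

*Reaching the plateau.* Let $\hat{\mathbf B}$ be the normalised Hebbian sum of $\Sigma\,\mathbf S$ over $n_1$ examples. Since $\mathbb E[\Sigma\,\mathbf S]=\sqrt M\,\mathbb E[g']\,\bar{\mathbf B}$, a variance calculation gives $|\hat{\mathbf B}-\bar{\mathbf B}|=o(1)$ and $|\Theta^{\mathsf T}\hat{\mathbf B}|\le N^{-1/2}$ with probability tending to one. The predictor $\mathbb E[f|\bar y]$, evaluated at $\hat{\mathbf B}\cdot\mathbf S$, has error $e_{\rm pl}+o(1)$. This supplies the upper bound in the first case of the Theorem.

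Let $\hat T=T(\hat{\mathbf B}\cdot\mathbf S,\Sigma)$ and $\bar A=\mathbb E[\hat T\,\mathbf S\mathbf S^{\mathsf T}]$. The matrix $\bar A$ is Lipschitz in $\hat{\mathbf B}$ in operator norm, and equals $a\Theta\Theta^{\mathsf T}$ when $\hat{\mathbf B}=\bar{\mathbf B}$. When $\hat{\mathbf B}\perp\Theta$, symmetry makes it a scalar on the range of $\Theta$. So for some $\hat a\to a$,
$$\bar A=a\Theta\Theta^{\mathsf T}+o(1),\qquad\bar A\Theta=\hat a\Theta+O(N^{-1/2}),\qquad\|\bar A\|_{\rm op}\le\hat a+O(N^{-1/2}).\tag{15}$$

*Crossing the plateau.* Start $K$ student vectors from a random orthonormal frame. For $t_*=\lceil N\ln(N/K)/\kappa'\rceil$ steps, apply
$$\mathbf J_k\leftarrow\mathbf J_k+\frac{F_k}N\,\mathbf S,\qquad F_k=\hat T\,x_k,\qquad x_k=\mathbf J_k\cdot\mathbf S.\tag{16}$$
The rule is linear in $\mathbf J$, so it also governs every fixed combination of the student vectors. We follow the combination $u_t$ that starts at $u_0=\sqrt{N/K}\,P_{\mathbf J}\Theta$.

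Let $L$ be the span of the teacher branches and $\hat{\mathbf B}$. With probability tending to one,
$$\Theta^{\mathsf T}u_0=\sqrt{K/N}\,(\mathbb 1+o(1)),\qquad\|u_0\|\le C,\qquad\|P_Lu_0\|^2\le CK/N.$$
Let $m_t$ and $w_t$ be the mean squares of $P_Lu_t$ and $P_{L^\perp}u_t$, each multiplied by $(1+\hat a/N)^{-2t}$. The factor $\hat T$ is bounded and independent of $P_{L^\perp}\mathbf S$, with $\mathbb E\hat T=o(1)$ and $\mathbb E\hat T^2=\mathbb ET^2+o(1)$. Squaring (16) and using (15) gives
$$m_{t+1}\le(1+CN^{-3/2})\,m_t+\frac{Cw_t}{N^2},\qquad w_{t+1}\le\Big(1-\frac{\kappa'}N\Big)w_t+\frac{Cm_t}N .$$
Induction up to $t_*$ yields
$$m_t\le CK/N,\qquad w_t\le C(e^{-\kappa't/N}+K/N).$$
The induction closes because these bounds give $\sum_tw_t/N^2=o(K/N)$.

The difference $(1+\hat a/N)^{-t}\Theta^{\mathsf T}u_t-\Theta^{\mathsf T}u_0$ has two parts. One is a martingale of variance at most $C\sum_t(m_t+w_t)/N^2=o(K/N)$. The other is a drift of mean size $O(N^{-1/2}\ln N)\sqrt{K/N}$, by (15).

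At time $t_*$, therefore, the rescaled $\Theta^{\mathsf T}u_t$ is still $\sqrt{K/N}(\mathbb 1+o_P(1))$, while the rescaled $u_t$ has norm $O_P(\sqrt{K/N})$. After the student vectors are orthonormalised, the $d$-th singular value of $\Theta^{\mathsf T}\mathbf J$ is bounded away from zero in probability.

*Specialising.* Over $n_1$ further examples accumulate $\hat A\mathbf J$, where $\hat A=n_1^{-1}\sum\hat T\,\mathbf S\mathbf S^{\mathsf T}$. The matrix $\hat A$ itself is never stored. Bernstein's inequality on a net of the sphere [14] gives $\|\hat A-\bar A\|_{\rm op}=O_P(\sqrt{N/n_1})$. Hence $\hat A\mathbf J=a\Theta\Theta^{\mathsf T}\mathbf J+o_P(1)$ in operator norm. Its top $d$ left singular vectors, together with $\hat{\mathbf B}$, span a space that converges to the teacher's.

Finally, store $\lceil\ln N\rceil$ examples projected on this $M$-dimensional space. Fit an orthonormal committee within it by least squares. This is a compact, finite-dimensional family of bounded Lipschitz predictors, and it contains one with error $o_P(1)$. The uniform law of large numbers gives $e_g\to0$ in probability, and hence in mean.

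The algorithm stores $O(NK)$ numbers, and $O(\ln N)$ bits suffice for each. Indeed, (16) multiplies the mean square of any vector by at most $1+C/N$ per step. A rounding error is independent of later examples, so it is amplified only polynomially, as are the weights themselves. The other stages only accumulate sums. The memory is thus $O(NK\ln N)\le s$, and the number of examples is $(1-\gamma+o(1))N\ln N/\kappa'$. Taking $\eta$ small completes the proof of the Theorem. ∎

The case $M=2$, simulated in [3], is explicit. Without noise, $f$ is strictly monotone in $|h|$ for every $\bar y\ne0$. So $Y$ determines $h^2$, and $\kappa=\operatorname{Var}h^2=2$, which is also the limit as $\sigma\to0$. With nearly linear memory and weak noise, the shortest plateau has length close to $\frac12\ln N$. At $N=5000$ this leading term is about $4.3$, so an unavoidable plateau can be easy to overlook at that size. For general $M$, the bound $\kappa\le2/(M-1)$ shows that the plateau lasts at least $(1-o(1))\frac{M-1}2\ln(N^2/s)$ at every positive noise level.

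The number $1/\kappa$ is also the offline threshold for weak recovery of $\Theta$ by approximate message passing when $\bar{\mathbf B}$ is known [21]. Dey [8] observed the same coincidence for optimally tuned Oja's algorithm. In the present model it is a property of online learning itself: the best online time is that offline threshold multiplied by $\ln(N^2/s)$. Extra memory helps only through this logarithm, and using it for more student vectors is already optimal.

Some questions remain. Our lower bound needs $\sigma>0$, since the smoothing of the labels fails without noise. For the exactly noiseless teacher of [3] we have proved only the upper bound. The lower bound also does not cover a rule that is handed the true student-teacher overlaps, since these are outside information about the teacher. It does cover every implementation that estimates them from the examples within the memory budget. We have not determined the lower order corrections to the plateau length, which matter at moderate $N$, or the behaviour when $M$ grows with $N$.
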